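\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\RP}{\R\PP}
\newcommand{\CP}{\C\PP}
\newcommand{\HP}{\HH\PP}
\newcommand{\OP}{\OO\PP}
\newcommand{\Gr}{\mathrm{Gr}_2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Ug}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\EIII}{\mathrm{EIII}}
\newcommand{\DIII}{\mathrm{DIII}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
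\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Totally geodesic submanifolds of the exceptional symmetric spaces of rank 2 via Jordan and Lie hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, computer-free proof of \textsc{Klein}'s classification of the totally geodesic submanifolds of $E_6/(\Ug(1)\cdot\Spin(10))$, $\SO(10)/\Ug(5)$, $E_6/F_4$, $\SU(6)/\Sp(3)$, $\SU(3)$, $\Sp(2)$, $G_2$ and $G_2/\SO(4)$. It covers all totally geodesic submanifolds, maximal or not, with their positions and global isometry types. Apart from five ``skew'' classes, every Lie triple system is obtained, by means of an involution, from the Jordan triple system, Jordan algebra or Lie algebra that it generates. The skew classes are found from two identities for Clifford multiplication. No earlier classification of submanifolds is used. A few entries of Klein's tables are corrected.
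\end{abstract}

\noindent\textbf{MS classification numbers.} 53C35 (Primary); 53C40, 17C40

\section{Introduction}

The totally geodesic submanifolds of the irreducible Riemannian symmetric spaces of rank 2 were classified by \textsc{Klein}. After treating the 2-Grassmannians in \cite{K1,K2}, he dealt in \cite{K3} with the spaces
\[ \EIII:=E_6/(\Ug(1)\cdot\Spin(10)),\quad \DIII:=\SO(10)/\Ug(5),\quad E_6/F_4,\quad \SU(6)/\Sp(3),\quad G_2/\SO(4) \]
and with the groups $\SU(3)$, $\Sp(2)$ and $G_2$. We give a new proof of the classification for these eight spaces. It also covers $\SU(3)/\SO(3)$.

A list of the maximal submanifolds, which proved to be incomplete, had been given by \textsc{Chen} and \textsc{Nagano} \cite{CN}; its global version was studied by \textsc{Kimura} and \textsc{Tanaka} \cite{KT}. Klein's proof runs through the possible root systems of a Lie triple system and evaluates the curvature tensor on root vectors by computer. For $\EIII$, $\DIII$ and $\Sp(2)$ it also depends on \cite{K1,K2}. Two later papers recover the \emph{maximal} submanifolds in some of the spaces. \textsc{Kollross} and \textsc{Rodr\'iguez-V\'azquez} \cite{KR} find them, up to isometry, in all exceptional spaces of non-compact type, starting from classifications of subalgebras of the exceptional Lie algebras. \textsc{Draper} and \textsc{Mart\'in Gonz\'alez} \cite{DM} treat $G_2$ and $G_2/\SO(4)$. Our lists are compared with Klein's in Remarks~\ref{R:H}, \ref{R:A} and \ref{R:G}; these comparisons refer to the arXiv version of \cite{K3} dated September 2008.

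Our strategy is to replace a Lie triple system $\fs$ by a \emph{hull} which is closed under a stronger operation and is therefore easier to determine:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
ambient space & hull of $\fs$ & structure of the hull\\
\hline
$\EIII$, $\DIII$ & $\fs+i\fs$ & complex Jordan triple system\\
root system $A_2$ & $\R1+\fs+\fs\circ\fs$ & Jordan algebra\\
$\Sp(2)$, $G_2$, $G_2/\SO(4)$ & $\fs+[\fs,\fs]$ & Lie algebra\\
\hline
\end{tabular}
\end{center}
The first two rows rest on one observation: a Lie triple system that contains the cubes of its elements is closed under the Jordan triple product. By the spectral theorem the hypothesis is automatic if $\fs$ has rank 2. It fails only for five classes of rank 1 in $\EIII$, four of which also occur in $\DIII$.

Several ingredients are known. The third row goes back to \textsc{Lister} \cite{Li}, and the resulting description of the maximal submanifolds of compact groups is due to \textsc{Ikawa} and \textsc{Tasaki} \cite{IT}; we claim no new method there. Complex totally geodesic submanifolds of Hermitian symmetric spaces were classified by \textsc{Ihara} \cite{Ih}, and real forms by \textsc{Loos} \cite{L2} and \textsc{Leung} \cite{Le}; we reprove the cases we need. Submanifolds of maximal rank are the subject of \cite{IT,ZL}. \textsc{Berndt} and \textsc{Olmos} compare $\fs$ with $i\fs$ in small codimension \cite[\S7]{BO}, and \textsc{Wolf} \cite{Wo} used Clifford relations to bound the dimension of totally geodesic spheres. The skew examples and the length relation \eqref{eq:length} are Klein's.

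Section~\ref{S:gen} collects the general facts. Sections~\ref{S:H}, \ref{S:A} and \ref{S:G} correspond to the three rows of the table. Each opens with the standard facts on the ambient spaces that we quote, then classifies the Lie triple systems, and ends with the isometry types and the maximal submanifolds. Section~\ref{S:sum} tabulates the latter.

\section{General facts on Lie triple systems}\label{S:gen}

Let $M=G/K$ be one of the spaces above. It is simply connected, and $K$ is connected. Its tangent space $\fm$ carries the curvature tensor $[x,y,z]:=-[[x,y],z]$. The complete connected totally geodesic submanifolds through the origin correspond to the \emph{Lie triple systems}, the subspaces $\fs\subset\fm$ with $[\fs,\fs,\fs]\subset\fs$. We name each of these after its submanifold, and call two of them \emph{congruent} if they are conjugate under $K$. Every line is a Lie triple system, and the Weyl group decides which lines are congruent. So we always assume $\dim\fs\geq2$.

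Let $\fa\subset\fm$ be a Cartan subalgebra, that is, a maximal flat subspace. Its root spaces $\fm_\lambda$ satisfy
\[ [x,H,Z]=\lambda(H)\lambda(Z)\,x\qquad(x\in\fm_\lambda,\ H,Z\in\fa). \]
The metric is scaled so that the shortest roots have length 1. We write $\Sph^\ell_r$ for the sphere of radius $r$, and $\K\PP^n_\varkappa$ for the projective space with Jacobi eigenvalues $\varkappa$ and $4\varkappa$. Thus $\RP^n_\varkappa$ has curvature $\varkappa$, and $\CP^1_\varkappa$ has curvature $4\varkappa$. Further, $Q^n$ is the complex quadric and $\Gr$ the Grassmannian of 2-planes. On a product of two spheres, $\Z_2$ acts by $\pm\mathrm{id}$.

We use Cartan's list of symmetric spaces with their root multiplicities, and the following textbook facts \cite{He,L1}. Here $K_\fs\subset K$ is the connected group with Lie algebra $[\fs,\fs]$.
\begin{itemize}
\item[(F1)] Each element of $\fs$ lies in a maximal flat subspace of $\fs$, and these subspaces are conjugate under $K_\fs$. If $\fs$ has no Euclidean factor, $K_\fs$ induces the identity component of its automorphism group.
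\item[(F2)] Let $\fs$ have rank 1. Then $K_\fs$ is transitive on its unit sphere. Call $H\in\fs\cap\fa$ \emph{normalized} if the least positive eigenvalue of $[\,\cdot\,,H,H]$ on $\fs$ is 1. For such $H$,
\[ \fs=\R H\oplus\fs_1\oplus\fs_2,\qquad \fs_j\subset\textstyle\bigoplus_{\lambda(H)=j}\fm_\lambda . \]
Put $\varkappa=|H|^{-2}$. If $\fs_2=0$, the curvature is constant and equal to $\varkappa$. Otherwise $\fs$ is $\K\PP^n_\varkappa$ with $n\geq2$, where $\dim\fs_2=\dim\K-1$ and $\dim\fs_1=(n-1)\dim\K$.
\item[(F3)] The unit lattice of $M$ is $\pi\Lambda$, where $\Lambda\subset\fa$ is spanned by the coroots $2\lambda^\sharp/|\lambda|^2$. A compact symmetric space is determined by its local isometry type and its unit lattice. Hence, if $\fs_2=0$ in (F2), the submanifold is a real projective space when $H\in\Lambda$, and a sphere of radius $|H|$ otherwise. If $\fs\supset\fa$, its fundamental group is $\Lambda$ modulo the coroots of $\fs$.
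\end{itemize}

\begin{Prop}\label{P:cube}
Let $T:\fm^3\to\fm$ be real trilinear and symmetric in the outer variables, and suppose that $T(x,y,z)-T(y,x,z)$ is a constant multiple of $[x,y,z]$. If a Lie triple system $\fs$ contains $T(x,x,x)$ for all $x\in\fs$, then $T(\fs,\fs,\fs)\subset\fs$.
\end{Prop}

\begin{proof}
The induced map $\fs^3\to\fm/\fs$ is invariant under two different transpositions, so it is symmetric. It vanishes on the diagonal, so it is zero.
\end{proof}

\section{The symmetric spaces $E_6/(\Ug(1)\cdot\Spin(10))$ and $\SO(10)/\Ug(5)$}\label{S:H}

\subsection{The geometry of $\EIII$ and $\DIII$}

We treat both spaces at once, putting $m=3$ for $\EIII$ and $m=2$ for $\DIII$.

\paragraph{The Jordan triple product.}
We recall the standard description of these Hermitian spaces \cite{L2,Ro}. The tangent space $V=\fm$ is $(\OO\otimes\C)^2$, respectively $\bigwedge^2\C^5$. It has a Hermitian product $\g{\cdot}{\cdot}$, linear in the first variable. It also has a Jordan triple product $\{x,y,z\}=D(x,y)z$, which is symmetric and linear in $x,z$ and antilinear in $y$, with
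\[ [x,y,z]=\{x,y,z\}-\{y,x,z\},\qquad D(x,y)^*=D(y,x). \]
For complex matrices it is $xy^*z+zy^*x$. The group $K$ acts as the identity component of the automorphism group, whose Lie algebra contains $i\cdot\mathrm{id}$ and all $iD(x,x)$. A real or complex subspace closed under the Jordan triple product is a \emph{subtriple}. A complex subtriple is the orthogonal sum of its simple ideals.

A \emph{tripotent} is an element $c\neq0$ with $\{c,c,c\}=2c$. Then $V$ is the sum of the eigenspaces $V_j(c)$ of $D(c,c)$, $j=0,1,2$, which obey the Peirce rules
\[ \{V_j,V_k,V_l\}\subset V_{j-k+l},\qquad D(V_2,V_0)=D(V_0,V_2)=0 . \]
The map $x\mapsto\frac12\{c,x,c\}$ is an antiunitary involution of $V_2(c)$. If $V_2(c)=\C c$, then $c$ is called \emph{minimal}, and $|c|=1$. A \emph{frame} is a pair of tripotents $(e_1,e_2)$ with $D(e_1,e_2)=0$; both are then minimal. The group $K$ is transitive on frames, and the Cartan subalgebras are the real spans of frames.

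Fix a frame, put $e=e_1+e_2$, and let $\epsilon_1,\epsilon_2$ be the coordinates on $\fa=\R e_1\oplus\R e_2$. We have
\[ V=\C e_1\oplus\C e_2\oplus(E\oplus iE)\oplus S_1\oplus S_2 , \]
where $(D(e_1,e_1),D(e_2,e_2))$ has the eigenvalues $(2,0)$, $(0,2)$, $(1,1)$, $(1,0)$, $(0,1)$ on the five summands, and $E$ is the fixed space of $a\mapsto\{e_1,a,e_2\}$. Here $\dim_\R E=2m$ and $\dim_\C S_j=2^{m-1}$. The root spaces are
\[ \fm_{\epsilon_1-\epsilon_2}=E,\qquad\fm_{\epsilon_1+\epsilon_2}=iE,\qquad\fm_{\epsilon_j}=S_j,\qquad\fm_{2\epsilon_j}=i\R e_j , \]
so $\Lambda=\Z e_1\oplus\Z e_2$. The subtriple $V_2(e)$ is $Q^{2m+2}$. The subtriples $V_1(e_1)\supset E\oplus iE$ are
\begin{equation}\label{eq:V1}
\textstyle\bigwedge^2\C^5\supset\bigwedge^2\C^4\quad(m=3),\qquad\C^2\otimes\C^3\supset\C^2\otimes\C^2\quad(m=2),
\end{equation}
and the minimal tripotents in $V_1(e_1)$ are the decomposable tensors of length 1.

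\paragraph{The action of the isotropy group.}
For $a\in E$ and $u\in S:=S_1\oplus S_2$ put $au:=\{a,e,u\}$. This operation interchanges $S_1$ and $S_2$. Since $[a,e]=0$, we have $D(a,e)=D(e,a)$, so it is self-adjoint. For the same reason there is a frame $(c_1,c_2)$ with $e=c_1+c_2$ and $a=t(c_1-c_2)$, whence $a(au)=t^2u=\frac12|a|^2u$. So $S$ is a Clifford module of $E$, and by its dimension it is the spin module. We note that
\begin{equation}\label{eq:adj}
\g{\{b,e,x\}}{y}=\g{b}{\{e,x,y\}}\qquad(b,x,y\in V).
\end{equation}

Let $K_0\subset K$ be generated by $\exp[E,E]$ and the circle $\exp it(2-D(e,e))$. This group fixes $e_1$ and $e_2$, acts on $E$ as $\SO(E)$, and respects Clifford multiplication. The circle acts trivially on $V_2(e)$ and by scalars on $S$. By Schur's lemma, $K_0$ therefore acts on $S$ as $\Ug(1)\cdot\Spin(E)$.

\begin{Prop}\label{P:spin}
$K_0$ acts on each $S_j$ as the full unitary group. Let $0\neq u\in S_j$, and let $S'$ be the other summand of $S$.
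\begin{itemize}
\item[(a)] $Eu$ is a complex subspace of $S'$. Its orthogonal complement $L_u$ in $S'$ is zero if $m=2$. If $m=3$, then $L_u=\C\bar u$ for a fixed antiunitary map $S_j\to S'$, $u\mapsto\bar u$.
\item[(b)] Let $E_u$ be $E$ with the complex structure that makes $a\mapsto au$ linear. The stabilizer of $u$ in $K_0$ acts on $E_u$ as $\Ug(m)$. If $m=3$, it is transitive on the unit circle of $L_u$, and contains a subgroup that fixes $L_u$ pointwise and acts on $E_u$ as $\SU(3)$.
\end{itemize}
\end{Prop}

\begin{proof}
For $m=2$ we have $\Spin(E)=\SU(S_1)\times\SU(S_2)$, and $Eu=S'$ by dimension. For $m=3$ we have $\Spin(E)=\SU(4)$, $S_j=\C^4$, $E\subset\bigwedge^2\C^4$ and $S'=\bigwedge^3\C^4\cong\overline{\C^4}$, and $au$ is a constant multiple of $a\wedge u$. By dimension, $Eu=\bigwedge^2\C^4\wedge u=\bar u^\perp$. The stabilizer consists of the $(\zeta,g)\in\Ug(1)\times\SU(4)$ with $\zeta gu=u$. Such a pair acts on $S'$ by $\zeta\bar g$, hence on $L_u$ by $\zeta^2$ and on $Eu$ with determinant $\zeta^2$.
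\end{proof}

\subsection{Lie triple systems in $\EIII$ and $\DIII$}

A \emph{real form} of a complex subtriple $W$ is the fixed space of a \emph{conjugation}, that is, of an antilinear involutive automorphism of $W$.

\begin{Theorem}\label{T:H}
The Lie triple systems of $\EIII$ and $\DIII$ are the following.
\begin{itemize}
\item[(i)] The complex subtriples $W$ and their real forms:
\begin{center}\small\upshape
\begin{tabular}{|c|c|c|l|}
\hline
$W$ & in $\EIII$ & in $\DIII$ & real forms\\
\hline
$\CP^n_1$ & $n\leq5$ & $n\leq4$ & $\RP^n_1$\\
$\CP^n_{1/2}$ & $n\leq2$ & $n=1$ & $\RP^n_{1/2}$\\
$\CP^n_1\times\CP^1_1$ & $n\leq5$ & $n\leq3$ & $\RP^n_1\times\RP^1_1$; for $n=1$ also $\CP^1_{1/2}$\\
$\CP^2_1\times\CP^2_1$ & yes & no & $\RP^2_1\times\RP^2_1$, \ $\CP^2_{1/2}$\\
$Q^n$, $n\geq3$ & $n\leq8$ & $n\leq6$ & $\Sph^n_{1/\sqrt2}$, \ $(\Sph^p_{1/\sqrt2}\times\Sph^{n-p}_{1/\sqrt2})/\Z_2$, $1\leq p\leq\frac n2$\\
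$\Gr(\C^5)$ & yes & yes & $\Gr(\R^5)$\\
$\Gr(\C^6)$ & yes & no & $\Gr(\R^6)$, \ $\HP^2_{1/2}$\\
$\DIII$ & yes & yes & $\SO(5)$\\
$\EIII$ & yes & no & $\Gr(\HH^4)/\Z_2$, \ $\OP^2_{1/2}$\\
\hline
\end{tabular}
\end{center}
\item[(ii)] The systems obtained from one of the products $W$ by replacing exactly one factor with its real form.
\item[(iii)] The skew systems $\Sph^2_{\sqrt{10}/2}$, $\CP^1_{1/5}$, $\RP^2_{1/5}$, $\RP^3_{1/5}$ and, in $\EIII$ only, $\CP^2_{1/5}$.
\end{itemize}
Different entries are not congruent. Each entry is one congruence class, except that $\CP^{m+1}_1$ and $\RP^{m+1}_1$ form two classes each. The maximal proper systems are the real forms of $V$ together with
\begin{align*}
&Q^8,\ \ \CP^5\times\CP^1,\ \ \Gr(\C^6),\ \ \DIII&&\text{in }\EIII,\\
&Q^6,\ \ \CP^3\times\CP^1,\ \ \Gr(\C^5),\ \ \CP^4&&\text{in }\DIII.
\end{align*}
\end{Theorem}

\begin{Remark}\label{R:H}
In \cite{K3}, the systems contained in $Q^8$, $\Gr(\C^6)$ or $\Gr(\HH^4)/\Z_2$ are described by reference to \cite{K1,K2}. Here they are listed outright. In particular, $\RP^5$ and $\SO(5)$ lie in $\Gr(\HH^4)/\Z_2$, because a conjugation of $V$ fixing $e_1$ and $e_2$ preserves $V_0(e_2)$ and $V_1(e_1)$. The theorem is slightly finer than the one in \cite{K3}, where the two classes of $\CP^4_1$ in $\EIII$ have the same type.
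\end{Remark}

The rest of this subsection proves the classification. Isometry types and maximality are left to Subsection~\ref{SS:Htg}.

\paragraph{Reduction to complex subtriples.}
Let $\fs$ be a Lie triple system. For $x=t_1e_1+t_2e_2$ we have $\{x,x,x\}=2(t_1^3e_1+t_2^3e_2)$. If $\fs$ has rank 2, it is a union of Cartan subalgebras of $V$, so it is closed under cubes. If $\fs$ has rank 1, we may assume that it contains such an $x\neq0$ with $t_1\geq t_2\geq0$. By (F2) it is closed under cubes exactly if $t_2=0$ or $t_1=t_2$, that is, if it consists of multiples of tripotents. In the remaining case $t_1>t_2>0$ we call $\fs$ \emph{skew}.

If $\fs$ is not skew, it is a real subtriple by Proposition~\ref{P:cube}. Then $W=\fs+i\fs$ is a complex subtriple and $I=\fs\cap i\fs$ is an ideal of $W$. Let $I'$ be the complementary ideal. Then $\fs=I\oplus(\fs\cap I')$, and $\fs\cap I'$ is a real form of $I'$. So $\fs$ is $W$, or a real form of $W$, or else $W$ is a product of two factors of rank 1 and $\fs$ is as in (ii). Conversely, all these spaces are Lie triple systems. It remains to find the complex subtriples, their real forms, and the skew systems.

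\paragraph{Complex subtriples of rank 2.}
We may assume $e_1,e_2\in W$. Then
\[ W=\C e_1\oplus\C e_2\oplus(A\oplus iA)\oplus U_1\oplus U_2,\qquad A\subset E,\quad U_j\subset S_j, \]
and Clifford multiplication by $A$ interchanges $U_1$ and $U_2$. If $U_1=U_2=0$, then $W$ is determined up to $K_0$ by $\dim A$. It is the quadric $Q^{\dim A+2}\subset V_2(e)$, where $Q^2=\CP^1\times\CP^1$.

Otherwise we may assume that there is a unit vector $u\in U_1$. If $b\in E$ is orthogonal to $A$, it is orthogonal to $W$, and \eqref{eq:adj} gives $bu\perp U_2$. Hence
\begin{equation}\label{eq:sandwich}
Au\ \subset\ U_2\ \subset\ Au\oplus L_u .
\end{equation}

Let $A=0$. Since \eqref{eq:sandwich} holds for every $u$, either $U_2=0$, or $U_1=\C u$ and $U_2=L_u\neq0$. In the first case $W$ is $\CP^n\times\CP^1\subset V_0(e_2)\oplus\C e_2$, with $n=1+\dim U_1$. In the second case $m=3$ and $W$ is $\CP^2\times\CP^2$. Each of these is unique up to $K_0$. Applying this to the reversed frame, we see that factors of equal dimension are interchanged by an element of $K$.

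Let $A\neq0$. Then $Au=U_2\cap Eu$ is complex, so $A$ is a complex subspace of $E_u$, say of dimension $k$. Moreover $U_2$ is $Au$ or $Au\oplus L_u$, and $U_1=aU_2$ for any non-zero $a\in A$. By Proposition~\ref{P:spin}, the pair $(k,\dim U_2)$ determines $W$ up to $K_0$. The complex Clifford algebra of $A$ is the algebra of $(2^k\times2^k)$-matrices and acts on $U_1\oplus U_2$. So $2^k$ divides $2\dim U_2$, which leaves
\begin{equation}\label{eq:four}
(k,\dim U_2)=(1,1),\ (2,2),\quad\text{and for $m=3$ also}\quad(1,2),\ (3,4).
\end{equation}
These are the invariants of $\Gr(\C^5)$, $\DIII$, $\Gr(\C^6)$ and $\EIII$. All of them occur. Indeed, \eqref{eq:V1} gives $\Gr(\C^5)\subset\DIII\subset\EIII$. Further, $(\HH\otimes\C)^2\subset(\OO\otimes\C)^2$ is the space of complex $(2\times4)$-matrices, that is, $\Gr(\C^6)$. Its block diagonal matrices form $\CP^2\times\CP^2$.

\paragraph{Complex subtriples of rank 1.}
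We may assume that $W$ contains $c=e_1$ or $c=e$. The kernel of $[\,\cdot\,,c,c]$ on $W$ is the sum of $W\cap V_0(c)$ and a real form of $W\cap V_2(c)$. As this kernel is $\R c$, we get $W=\C c\oplus U$ with $U\subset V_1(c)$.

Let $c=e_1$. By (F2), $U$ consists of multiples of minimal tripotents, hence of decomposable tensors in \eqref{eq:V1}. Conversely, for such a space $U$ we have $\{u,V,u\}\subset\C u$ for all $u\in U$, so $\C e_1\oplus U$ is a subtriple by the Peirce rules. By elementary linear algebra, the linear spaces of decomposable tensors are
\[ \textstyle v\wedge F\ \text{ and }\ \bigwedge^2F'\ \ (\dim F'=3)\quad\text{for }m=3,\qquad v\otimes F\ \text{ and }\ \C^2\otimes w\quad\text{for }m=2, \]
where $v,w$ are vectors and $F,F'$ are subspaces. The group $K_{V_1(e_1)}$ preserves $\C e_1$ and acts on $V_1(e_1)$ as $\Ug(5)$, respectively $\Ug(2)\cdot\Ug(3)$. So the first family gives one class $\CP^n_1$ for each $n\leq m+2$. The second gives one class $\CP^{m+1}_1$, which has a representative in $V_2(e)$. It differs from the class of the same dimension in the first family, because it lies in no $\CP^{m+2}_1$.

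Let $c=e$, and let $x=u+v\in U$ with $u\in S_1$, $v\in S_2$. Then $\{e,x,x\}\in\C e$. Apply \eqref{eq:adj} with $y=x$, first for $b=e_1-e_2$ and then for $b\in E$. This gives $|u|=|v|$ and $v\perp Eu$. So $U=0$ if $m=2$. If $m=3$, then $U$ is the graph of a linear isometry $\phi$ with $\phi(u)\in\C\bar u$. Suppose that $\phi(u)=\zeta\bar u$ and $\phi(u')=\zeta'\bar u'$ with $u,u'$ independent. Then $u+u'$ gives $\zeta=\zeta'$ and $u+iu'$ gives $\zeta=-\zeta'$, which is impossible. Hence $\dim U\leq1$. Thus $W$ is the graph of a unitary map between the factors of $\CP^1\times\CP^1$ or of $\CP^2\times\CP^2$. Such graphs are subtriples, and the unitary groups of the factors permute them transitively. They are the entries $\CP^n_{1/2}$ of the first column.

\paragraph{Real forms.}
Let $\tau$ be a conjugation of $W$, with fixed space $\fs$. It maps tripotents to tripotents and frames to frames, so it is antiunitary.

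If $W$ has rank 1, then $K_W$ acts as $\Ug(W)$ and there is one class of $\tau$. If $W$ is a product, then $\tau$ preserves the factors or, when they have equal dimension, may interchange them. Each possibility gives one class under the unitary groups of the factors. For $Q^n$ we have $W=\C^n$, with automorphism group $\Ug(1)\cdot\mathrm{O}(n)$. So $\tau z=\zeta g\bar z$ with $g\in\mathrm{O}(n)$ and $g^2=1$, and $\fs$ is congruent to $\R^p\oplus i\R^{n-p}$ with $0\leq p\leq n/2$.

There remain the four subtriples \eqref{eq:four}. If $\fs$ has rank 2, we may assume $e_1,e_2\in\fs$. Then $\tau$ preserves $A$, $U_1$, $U_2$ and Clifford multiplication. Choose a unit vector $u\in U_1\cap\fs$. Then $\tau$ is antiunitary on $A\subset E_u$, and it is determined by its restrictions to $A$ and $U_2\cap L_u$. If $k<m$, Proposition~\ref{P:spin} lets us bring into standard position first $u$, then $\tau$ on $U_2\cap L_u$, and then a $\tau$-fixed unitary basis of $A$. If $k=m$, we need only do so for $u$ and the basis, because $u$ generates the Clifford module $S$. So there is at most one class of rank 2.

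If $\fs$ has rank 1, we may assume that the frame lies in $W$ and that $\fs$ contains $e_1$ or $e$. In the first case $\fs$ would meet the non-zero $\tau$-invariant space $W\cap V_0(e_1)$ and have rank 2. So $e\in\fs$. The kernel $\fa\oplus A$ of $[\,\cdot\,,e,e]$ on $W$ is $\tau$-invariant and meets $\fs$ in $\R e$. Hence $\tau=-1$ on $\R(e_1-e_2)\oplus A$, and $\tau U_1=U_2$. For $a\in A$ and $u\in U_1$ we get
\[ \g{au}{\tau u}=\g{u}{\tau(au)}=-\g{u}{a\,\tau u}=-\g{au}{\tau u}. \]
By \eqref{eq:sandwich}, $\tau u\in L_u$ for all $u\neq0$. So $W$ is $\Gr(\C^6)$ or $\EIII$. Also $\tau u=\zeta\bar u$ with a constant $\zeta$, since a linear map having every vector as an eigenvector is scalar. The circle in $K_0$ reduces $\zeta$ to 1. So there is at most one class of rank 1.

All these classes exist. In rank 2, take the real matrices in the three classical cases, and the pairs of split octonions in $(\OO\otimes\C)^2$. In rank 1, take $\HH^2$ and $\OO^2$.

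\paragraph{Skew systems.}
Let $H=t_1e_1+t_2e_2\in\fs$ be normalized, with $t_1>t_2>0$. Let $0\neq Z\in\fa$ be orthogonal to $H$, and hence to $\fs$. For $x=\sum x_\lambda\in\fs_j$ with $x_\lambda\in\fm_\lambda$ we have
\begin{equation}\label{eq:length}
0=\RE\g{[H,x,x]}{Z}=\RE\g{[x,H,Z]}{x}=j\sum_{\lambda(H)=j}\lambda(Z)\,|x_\lambda|^2 .
\end{equation}
No root vanishes on $Z$. So if $\fs_j\neq0$, two roots take the value $j$ on $H$. Among the positive values $t_1-t_2$, $t_2$, $t_1$, $2t_2$, $t_1+t_2$, $2t_1$, the only possible coincidences are $t_1-t_2=2t_2$, $t_1=2t_2$ and $t_1-t_2=t_2$. We obtain three cases, in which $a\in E$, $w\in S_1$, $u\in S_2$ and $t\in\R$:
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
case & $H$ & elements of $\fs_1$ & relation \eqref{eq:length}\\
\hline
(a) & $(3e_1+e_2)/2$ & $a+t\,ie_2$ & $2|a|^2=3t^2$\\
(b) & $(2e_1+e_2)/2$ & $w+t\,ie_2$ & $|w|^2=4t^2$\\
(c) & $2e_1+e_2$ & $a+u$ & $3|a|^2=2|u|^2$\\
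\hline
\end{tabular}
\end{center}
In (a) and (b) we have $\fs_2=0$, and $t$ is injective on $\fs_1$, so $\dim\fs=2$. In (c), the elements of $\fs_2$ are as in row (b), so $\dim\fs_2\leq1$.

Conversely, let $x\neq0$ be as in one of the rows. Then $\ad(H)[[H,x],x]=[\ad(H)^2x,x]=0$. As $H$ is regular, $[H,x,x]$ lies in $\fa$, and by the relation it lies in $\R H$. So $\R H\oplus\R x$ is a Lie triple system. By Proposition~\ref{P:spin}, each row gives exactly one class of dimension 2.

We are left with case (c) and $\dim\fs\geq3$. For $a\in E$, $u,v\in S_2$ and $w\in S_1$, the Peirce rules give
\begin{gather*}
\{a,u,H\}=0,\qquad\{u,a,H\}=2au,\qquad\{u,v,H\}=\g uv\,e_2,\\
\{a,ie_2,H\}=-ia,\quad\{ie_2,a,H\}=2ia,\quad\{u,w,H\}=2\{e,w,u\},\quad\{w,u,H\}=\{e,u,w\}.
\end{gather*}

\emph{Suppose $\fs_2=0$.} For $a+u$ and $b+v$ in $\fs_1$, the first line and $[a,b,H]=0$ give
\[ [a+u,\,b+v,\,H]=2(bu-av)+2i\IM\g uv\,e_2 . \]
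This vector lies in $\fs_2$. Hence
\begin{equation}\label{eq:cliff}
bu=av\qquad\text{and}\qquad\IM\g uv=0 .
\end{equation}
Choose a basis $(a_j+u_j)$ of $\fs_1$ with the $a_j$ orthogonal and $|a_j|^2=2$. As operators on $S$, the $a_j$ anticommute and have square 1, and \eqref{eq:cliff} says that $u_j=a_ka_ju_k$. Three basis vectors would give
\[ u_3=a_2a_3u_2=a_2a_3a_1a_2u_1=-a_1a_3u_1=-u_3 . \]
So $\dim\fs_1=2$, and $\fs$ is determined by $u_1,a_1,a_2$. The number $\g{a_1u_1}{a_2u_1}=\g{u_1}{u_2}$ is imaginary because $a_1\perp a_2$, and real by \eqref{eq:cliff}. Thus $a_1$ and $a_2$ are orthogonal for the Hermitian product of $E_{u_1}$, and Proposition~\ref{P:spin} leaves at most one class. It exists: the irreducible $\fso(3)\subset\fso(5)\subset\bigwedge^2\C^5$ has dimension 3 and contains an element with rotation speeds 2 and 1.

\emph{Suppose $\fs_2=\R z$}, where $z=w+ie_2$ and $|w|=2$. Let $x=a+u\in\fs_1$. By the second line of products, the component of $[x,z,H]$ in $E\oplus iE$ is
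\[ -3ia+2\{e,w,u\}-\{e,u,w\}. \]
It must lie in $E$, because $\fs\perp iE$. By \eqref{eq:adj} this means that
\[ \IM\g{u}{bw}=\g ab\qquad\text{for all }b\in E. \]
The vector $\frac i2aw$ satisfies the same equations as $u$, and $Ew$ is complex. Hence
\[ u=\tfrac i2\,aw+l\quad\text{with }l\in L_w,\qquad|l|^2=\tfrac32|a|^2-\tfrac12|a|^2=|a|^2 . \]
So $x\mapsto l$ embeds $\fs_1$ in $L_w$. This forces $m=3$ and, by (F2), $\dim\fs_1=2$. Thus $\fs$ is a complex projective plane, generated by $H$, $z$ and any one $x$ with $|a|=1$. By Proposition~\ref{P:spin} we can bring $w$, then $l$, and then $a$ into standard position. So there is at most one class.

To see that it exists, let $\SU(3)$ act on $\C^6=\mathrm{Sym}^2\C^3$, and let $v_0,v_1,v_2$ be the standard basis of $\C^3$. The element $\mathrm{diag}(1,-1,-1)$ acts as $-1$ on the plane spanned by $v_0v_1$ and $v_0v_2$, and as $+1$ on its complement. So $\fsu(3)\to\fsu(6)$ intertwines the involutions of $\CP^2$ and $\Gr(\C^6)$, and embeds $\CP^2$ as a Lie triple system. The infinitesimal rotation of $v_0$ towards $v_1$ sends $v_0v_1$ to $v_1^2-v_0^2$ and $v_0v_2$ to $v_1v_2$. This map has singular values 2 and 1, so the system is skew.

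\subsection{Totally geodesic submanifolds in $\EIII$ and $\DIII$}\label{SS:Htg}

\paragraph{Isometry types.}
We apply (F2) and (F3) with $\Lambda=\Z e_1\oplus\Z e_2$. The complex submanifolds are Hermitian symmetric of compact type, hence simply connected. The real forms of projective spaces, of their products and of quadrics are the familiar ones. A projective space that is not skew has $\varkappa=1$ or $\frac12$ according as it contains $e_1$ or $e$.

A real form of rank 2 of one of the spaces \eqref{eq:four} has the roots $\epsilon_1\pm\epsilon_2$ with multiplicity $k$ and $\epsilon_j$ with multiplicity $\dim U_2$. Its fundamental group is therefore $\Z_2$, and these data identify it. For the two real forms of rank 1, the vector $e$ is normalized and $(\dim\fs_1,\dim\fs_2)$ is $(4,3)$ or $(8,7)$.

In the skew cases (a), (b), (c) we have $|H|^2=\frac52,\frac54,5$, and $H\in\Lambda$ only in (c). This gives the names in (iii).

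\paragraph{Maximality.}
The classification has placed every proper complex subtriple inside one of the four listed in the theorem; for $m=3$ note that $\CP^5=V_0(e_2)$. Every real subtriple other than $V$ and its real forms lies in a proper complex one. The skew systems lie in $V_2(e)$ in case (a), in $V_0(e_2)\oplus\C e_2$ in case (b), and in $\SO(5)$ or $\Gr(\C^6)$ in case (c).

It remains to exclude inclusions among the listed systems. A real form of $V$ contains no complex line and lies in no proper complex subspace. Among the complex systems of rank 2, a comparison of $\dim A$ and $\dim U_j$ leaves only $\Gr(\C^6)\subset\DIII$, which is excluded by the case $m=2$. Finally, $\CP^4_1$ lies in none of $Q^6$, $\CP^3\times\CP^1$, $\Gr(\C^5)$. Indeed, it would be an isotropic subspace of $\C^6$, a subspace of one factor, or a space of $(2\times3)$-matrices of rank at most 1, and all of these have dimension at most 3. Theorem~\ref{T:H} is proved.\qed

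\section{The symmetric spaces $E_6/F_4$, $\SU(6)/\Sp(3)$, $\SU(3)$ and $\SU(3)/\SO(3)$}\label{S:A}

\subsection{The geometry of the spaces of type $A_2$}

For $\K=\R,\C,\HH,\OO$ let $M(\K)$ be $\SU(3)/\SO(3)$, $\SU(3)$, $\SU(6)/\Sp(3)$, $E_6/F_4$, and put $d=\dim\K$. We use the standard model \cite{FK,Ha}. The space $\fm$ is the trace-free part of the Jordan algebra $\fJ(\K)$ of Hermitian $(3\times3)$-matrices. The group $K$ acts as the identity component of the automorphism group, and $[x,y,z]$ is a non-zero constant multiple of $x\circ(y\circ z)-y\circ(x\circ z)$.

The trace-free diagonal matrices form a Cartan subalgebra $\fa$. We scale the identification so that the roots are the differences of the diagonal entries. If $P_1,P_2,P_3$ are the diagonal idempotents, the coroots are then the vectors $P_j-P_k$, of length 2. Let $X_j(a)$ be the Hermitian matrix with entry $a$ in position $(j+1,j+2)$, indices taken modulo 3. The spaces $X_j(\K)$ are the root spaces, and
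\begin{equation}\label{eq:X}
2\,X_j(a)\circ X_{j+1}(b)=X_{j+2}(\overline{ab}).
\end{equation}
The stabilizer $K_0$ of $P_1,P_2,P_3$ induces all of $\SO(d)$ on each root space. It is transitive on pairs of unit vectors from two given different root spaces. For $\K=\OO$ this is the action of $\Spin(8)$ on $\Sph^7\times\Sph^7$; in the other cases use diagonal unitary matrices.

Finally we recall the Cayley--Dickson process. Pairs of unital subalgebras $\F\subset\LL$ of $\K$ are determined by their dimensions, up to the identity component of $\mathrm{Aut}(\K)$. The automorphisms $\tau$ of $\LL$ with $\tau^2=1$ correspond to their fixed algebras $\F$, which are $\LL$ and the subalgebras of half its dimension.

\subsection{Lie triple systems in the spaces of type $A_2$}

Put $H=P_1-P_3$.

\begin{Theorem}\label{T:A}
Up to congruence, the Lie triple systems of $M(\K)$ are the following. Each isometry type is one class.
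\begin{itemize}
\item $M(\LL)$, the trace-free part of $\fJ(\LL)$, for a unital subalgebra $\LL\subset\K$.
\item $(\Sph^\ell_1\times\Sph^1_{\sqrt3})/\Z_2$ for $1\leq\ell\leq d+1$, given by $\fa\oplus X_2(U)$ with $\dim U=\ell-1$.
\item $\Sph^\ell_1$ for $2\leq\ell\leq d+1$, given by $\R H\oplus X_2(U)$ with $\dim U=\ell-1$.
\item $\F\PP^2_{1/4}$ for $\F\subset\K$, and $\F\PP^3_{1/4}$ for $\F\subsetneq\K$. These are given by
\begin{equation}\label{eq:proj}
\R H\ \oplus\ \{X_3(a)-X_1(\tau\bar a)\mid a\in\LL\}\ \oplus\ X_2(\IM\F),
\end{equation}
where $\F\subset\LL\subset\K$ and $\tau$ are as above, with $\LL=\F$, respectively $\dim\LL=2\dim\F$.
\end{itemize}
The maximal proper systems are $(\Sph^{d+1}\times\Sph^1)/\Z_2$ and $\K\PP^2$, and for $d>1$ also $M(\K')$ and $\K'\PP^3$, where $\dim\K'=d/2$.
\end{Theorem}

\begin{Remark}\label{R:A}
For $E_6/F_4$, the two maximal submanifolds of rank 2 are given in \cite{K3} as $(\SU(6)/\Sp(3))/\Z_3$ and $(\Sph^9_1\times\Sph^1_{\sqrt3})/\Z_4$. The lattice computation in Subsection~\ref{SS:Atg} shows that in the simply connected space they are $\SU(6)/\Sp(3)$ and $(\Sph^9_1\times\Sph^1_{\sqrt3})/\Z_2$.
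\end{Remark}

We turn to the proof, beginning with the hulls.

\paragraph{Subalgebras containing $P_1,P_2,P_3$.}
Such a subalgebra $\fB$ is invariant under multiplication by each $P_j$. So it is the sum of the diagonal matrices and of spaces $X_j(U_j)$. If at most one $U_j$ is non-zero, there is no further condition. Otherwise, $K_0$ lets us assume that two of the $U_j$ contain 1. By \eqref{eq:X} the third does too, and $\overline{U_j}\subset U_k$ for all $j\neq k$. So the $U_j$ are all equal to one space $\LL$, which is a subalgebra of $\K$ by \eqref{eq:X}. Thus $\fB=\fJ(\LL)$.

\paragraph{Rank 2.}
We may assume $\fa\subset\fs$. Each $x\in\fs$ lies in a Cartan subalgebra $\fa'\subset\fs$, and $\R1\oplus\fa'$ is closed under squares. Therefore $\R1\oplus\fs$ is a subalgebra containing the $P_j$, and we get the first two items. Conversely, the trace-free part of a subalgebra is a Lie triple system.

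\paragraph{Rank 1.}
By (F2), each $x\in\fs$ is conjugate to $-x$, so its eigenvalues are $t,0,-t$. Thus $x^3=t^2x$ and $\tr x^3=0$. Put
\[ \fb=\R1+\mathrm{span}\{x^2\mid x\in\fs\}. \]
Then $\fs\circ\fs\subset\fb$. Proposition~\ref{P:cube}, with $T(x,y,z)=y\circ(x\circ z)$, gives $\fs\circ\fb\subset\fs$. Polarizing $\tr x^3=0$ gives $\fb\perp\fs$.

We claim that $\fb\circ\fb\subset\fb$. It suffices to show $x^2\circ\fb\subset\fb$ for $x\in\fs$, and we may assume $x=H$. The operator $y\mapsto H\circ(H\circ y)$ preserves $\fb$. Its eigenspaces in $\fJ(\K)$ are
\[ \R P_1\oplus\R P_3,\qquad X_1(\K)\oplus X_3(\K),\qquad\R P_2\oplus X_2(\K), \]
so $\fb$ is the sum of its intersections with them. Multiplication by $P_2=1-H^2$ is 0 on the first and $\frac12$ on the second, and it maps the third into $\R P_2\subset\fb$. This proves the claim.

Hence $\fB=\fb\oplus\fs$ is a subalgebra, and $\fs$ is the $(-1)$-eigenspace of an involutive automorphism $\sigma$ of $\fB$. Assume $H\in\fs$. Then $\fB$ contains the $P_j$, and $\sigma$ interchanges $P_1$ and $P_3$, hence also $X_1(U_1)$ and $X_3(U_3)$. If these two spaces vanish, then $\fs=\R H\oplus X_2(U)$ for some $U$.

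Otherwise choose a vector of $X_1(U_1)$ and its image under $\sigma$, and use $K_0$ to arrange that $\sigma X_1(1)=X_3(1)$. Then $\fB=\fJ(\LL)$. Let $\rho$ be the automorphism that interchanges the indices 1 and 3. Then $\rho\sigma$ fixes the $P_j$, $X_1(1)$ and $X_3(1)$, and therefore also $X_2(1)$. By \eqref{eq:X}, it acts on all matrix entries by one automorphism $\tau$ of $\LL$. This action commutes with $\rho$, so $\tau^2=1$. The $(-1)$-eigenspace of $\sigma=\rho\tau$ is \eqref{eq:proj}.

Conversely, \eqref{eq:proj} is a Lie triple system because it is such an eigenspace. The space $\R H\oplus X_2(U)$ is one because it is the non-Euclidean factor of $\fa\oplus X_2(U)$.

\subsection{Totally geodesic submanifolds in the spaces of type $A_2$}\label{SS:Atg}

\paragraph{Isometry types.}
The trace-free part of $\fJ(\LL)$ has the same coroots as $\fm$, so its submanifold is simply connected. The orthogonal vectors $H$ and $P_1-2P_2+P_3$ have lengths $2$ and $2\sqrt3$, and together with half their sum they generate $\Lambda$. This gives $(\Sph^\ell_1\times\Sph^1_{\sqrt3})/\Z_2$ and $\Sph^\ell_1$. In \eqref{eq:proj} the vector $H\in\Lambda$ is normalized, and $(\dim\fs_1,\dim\fs_2)=(\dim\LL,\dim\F-1)$. This gives $\F\PP^2_{1/4}$ and $\F\PP^3_{1/4}$.

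\paragraph{Maximality.}
A system \eqref{eq:proj} lies in $M(\LL)$. So every proper system lies in one of those claimed to be maximal. The two of rank 2 have multiplicities $(d,0,0)$ and $(\frac d2,\frac d2,\frac d2)$, so neither contains the other. The two of rank 1 generate $\fJ(\K)$, so they lie in no proper system of rank 2. An inclusion $\fs\subset\fs'$ between these two would give $\fb\subset\fb'$, and hence $\fs=\fs'$. Theorem~\ref{T:A} is proved.\qed

\section{The symmetric spaces $\Sp(2)$, $G_2$ and $G_2/\SO(4)$}\label{S:G}

\subsection{The geometry of the Lie groups $\Sp(2)$ and $G_2$}

For these groups $\fm$ is the Lie algebra $\fg=\fsp(2)\cong\fso(5)$ or $\fg=\fg_2\subset\fso(7)$. The isotropy action is the adjoint action, and the triple product is a multiple of $[[x,y],z]$. We first list the subalgebras of $\fg$.

Subalgebras of rank 2 correspond to closed root subsystems. The short roots alone do not form one. So the proper subalgebras of rank 2 are, up to conjugacy, $\fu(2)\subset\fsp(2)$ (with a short root), $\fsu(3)\subset\fg_2$, and in both cases the subalgebras of rank 2 of $\fso(4)=\fsu(2)\oplus\fsu(2)$. The two ideals of $\fso(4)$ belong to two long roots in $\fsp(2)$, and to a short and a long root in $\fg_2$.

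By a theorem of Malcev, a subalgebra $\fsu(2)$ is determined up to conjugacy by the conjugacy class of a normalized vector $H$; see \cite[\S4]{Ko}. Restrict $\R^5$ or $\R^7$ to the subalgebra and complexify. Irreducible summands of even dimension then occur in pairs, and on a summand of dimension $2j+1$ the weights take the values $-j,\dots,j$ on $H$. The non-zero weights are the short roots of $\fg$. For $\fg_2$ their values have the form $\pm a,\pm b,\pm(a+b)$, which excludes $5+1+1$ and $3+1+1+1+1$. This leaves the following cases, all of which occur.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\fg$ & summands & short roots on $H$ & $|H|^2$ & $H\in\Lambda$ & subalgebra\\
\hline
$\fsp(2)$ & $2+2+1$ & $1/2,\ 1/2$ & $1/2$ & no & ideal of $\fso(4)$\\
& $3+1+1$ & $1,\ 0$ & $1$ & no & diagonal of $\fso(4)$\\
& $5$ & $2,\ 1$ & $5$ & no & principal\\
\hline
$\fg_2$ & $2+2+1+1+1$ & $1/2,\ 1/2,\ 0$ & $1/3$ & no & long ideal of $\fso(4)$\\
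& $3+2+2$ & $1,\ 1/2,\ 1/2$ & $1$ & no & short ideal of $\fso(4)$\\
& $3+3+1$ & $1,\ 1,\ 0$ & $4/3$ & yes & diagonal of $\fso(4)$\\
& $7$ & $3,\ 2,\ 1$ & $28/3$ & yes & principal\\
\hline
\end{tabular}
\end{center}
For $\fsp(2)$, $|H|^2$ is the sum of the squares of the values shown, and $H\in\Lambda$ means that they are integers with even sum. For $\fg_2$, $|H|^2$ is $\frac23$ of the sum of squares, and $H\in\Lambda$ means that the values are integers.

The principal subalgebra acts irreducibly on $\R^5$ or $\R^7$, and no proper subalgebra of rank 2 does. So the maximal subalgebras are the principal one, $\fso(4)$, and $\fu(2)$, respectively $\fsu(3)$.

\subsection{Lie triple systems in $\Sp(2)$ and $G_2$}

The \emph{antidiagonal} of $\fso(4)=\fsu(2)\oplus\fsu(2)$ is the space of pairs $(x,-x)$.

\begin{Theorem}\label{T:G}
The table lists the congruence classes of proper Lie triple systems $\fs$, arranged by the hull $\fh=\fs+[\fs,\fs]$. Here $n\in\{2,3\}$ and $\ell,\ell'\in\{1,2,3\}$.
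\begin{center}\small\upshape
\begin{tabular}{|c|l|l|}
\hline
$\fh$ & in $\Sp(2)$ & in $G_2$\\
\hline
$\fsu(2)$ & $\Sph^n_{1/\sqrt2}$, \ $\Sph^n_1$, \ $\Sph^n_{\sqrt5}$ & $\Sph^n_{1/\sqrt3}$, \ $\Sph^n_1$, \ $\RP^n_{3/4}$, \ $\RP^n_{3/28}$\\
rank 2, in $\fso(4)$ & $\Sph^\ell_{1/\sqrt2}\times\Sph^{\ell'}_{1/\sqrt2}$, \ $\ell\geq\ell'$ & $(\Sph^\ell_1\times\Sph^{\ell'}_{1/\sqrt3})/\Z_2$\\
$\fso(4)$ & the antidiagonal $\Sph^3_1$ & the antidiagonal $\RP^3_{3/4}$\\
$\fu(2)$, resp.\ $\fsu(3)$ & $(\Sph^n_1\times\Sph^1_1)/\Z_2$ & $\SU(3)$, \ $\SU(3)/\SO(3)$, \ $\CP^2_{3/4}$\\
$\fg$ & $\Sph^4_1$, \ $Q^3$ & $G_2/\SO(4)$\\
\hline
\end{tabular}
\end{center}
The maximal ones are the three maximal subalgebras and the systems in the last row.
\end{Theorem}

\begin{Remark}\label{R:G}
This differs from \cite{K3} in three points. First, $\Ug(2)=(\Sph^3\times\Sph^1)/\Z_2$ is maximal in $\Sp(2)$: it has a short root, so it does not lie in $\Sp(1)\times\Sp(1)$. Second, $G_2$ contains two classes of $\RP^3_{3/4}$, of which one is a subgroup and the other is not. Third, the principal submanifolds of $G_2$ are real projective spaces rather than spheres, since the principal subgroup is $\SO(3)$; this question is also discussed in \cite{DM}. Our metrics for $\Sp(2)$ agree with \cite[\S3.4]{K3}, from which the summary table of \cite{K3} deviates.
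\end{Remark}

\begin{proof}[Proof of Theorem~\ref{T:G}]
The hull $\fh$ is a subalgebra, and $I=\fs\cap[\fs,\fs]$ is an ideal of it. The complementary ideal $I'$ is the direct sum of $[\fs,\fs]\cap I'$ and $\fs\cap I'$, and this is a $\Z_2$-grading. The centre of $\fh$ lies in its odd part, because $[\fs,\fs]\subset[\fh,\fh]$. Hence $\fs$ is the sum of the centre of $\fh$, of some simple ideals, and of the $(-1)$-eigenspace of an involution on the sum of the other simple ideals. Conversely, every such sum is a Lie triple system.

Up to inner automorphisms, the algebras $\fsu(2)$, $\fsu(3)$, $\fsp(2)$, $\fg_2$ have $1$, $2$, $2$, $1$ involutions, by Cartan's list. There is one involution that interchanges the ideals of $\fso(4)$. Applying this to our list of subalgebras gives the table. Different entries are distinguished by $\fh$ or by their dimension.

The isometry types in the first row follow from (F3) and the table of the vectors $H$. A plane in the antidiagonal is conjugate to a plane in the diagonal, and $\Sph^4$ contains such a plane too, so these systems share their normalized vectors with the diagonal. In $\fsp(2)$ the coroots of $\fso(4)$ span $\Lambda$, while those of the two short roots span a sublattice of index 2. In $\fg_2$ the coroots of $\fso(4)$ span a sublattice of index 2, while those of $\fsu(3)$ span $\Lambda$. This gives the types of rank 2. The entry $\CP^2_{3/4}$ is obtained from Theorem~\ref{T:A} by rescaling.

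If $\fh\neq\fg$, then $\fs$ lies in a maximal subalgebra. A maximal subalgebra is not abelian, so it lies in no $(-1)$-eigenspace of an involution. An inclusion $\fs\subset\fs'$ within the last row gives $[\fs,\fs]\subset[\fs',\fs']$, and hence $\fs=\fs'$. This proves the statement on maximality.
\end{proof}

\subsection{Totally geodesic submanifolds in $G_2/\SO(4)$}

The elements $g$ of order 2 in $G_2$ form one conjugacy class. The $(-1)$-eigenspace $\fp$ of $\theta=\Ad(g)$ is the system $G_2/\SO(4)$ of Theorem~\ref{T:G}. The isometry types can therefore be taken from that theorem.

\begin{Theorem}\label{T:GSO}
The classes of Theorem~\ref{T:G} that have a representative properly contained in $\fp$ are
\[ \Sph^2_{1/\sqrt3},\quad\Sph^2_1,\quad\RP^2_{3/4},\quad\RP^2_{3/28},\quad\CP^2_{3/4},\quad\SU(3)/\SO(3),\quad(\Sph^\ell_1\times\Sph^{\ell'}_{1/\sqrt3})/\Z_2\ \ (\ell,\ell'\leq2). \]
The maximal systems in $\fp$ are those of the types $\RP^2_{3/28}$, $\CP^2$, $\SU(3)/\SO(3)$ and $(\Sph^2\times\Sph^2)/\Z_2$.
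\end{Theorem}

\begin{proof}
If $\fs\subset\fp$, then $I=0$, the involution of $\fh$ is $\theta$, and $\fs=\fh\cap\fp$. Moreover $\theta$ cannot interchange the non-conjugate ideals of $\fso(4)$. This leaves the listed classes.

Choose a Cartan subalgebra $\fa$ of $\fg_2$ inside $\fp$. Then $\theta$ acts on each root plane as a reflection. So the subalgebras $\fso(4)$ and $\fsu(3)$ containing $\fa$ meet $\fp$ in $(\Sph^2\times\Sph^2)/\Z_2$ and $\SU(3)/\SO(3)$. The former contains the smaller products and the first three surfaces. To obtain $\CP^2$ and $\RP^2_{3/28}$, choose $g$ in $\SU(3)$ or in the principal $\SO(3)$.

The four types claimed to be maximal have maximal subalgebras as their hulls. Since $\fs=\fh\cap\fp$, they are indeed maximal. Any other system of rank 2 lies in an $\fso(4)$ containing a Cartan subalgebra $\fa\subset\fp$, hence in $(\Sph^2\times\Sph^2)/\Z_2$. The same holds if $\fh$ is an ideal of an $\fso(4)$: the centralizer of a non-zero $H\in\fs$ then lies in that $\fso(4)$, and it contains such an $\fa$. Finally, the hull of $\RP^2_{3/4}$ annihilates exactly one line in $\R^7$. The stabilizer $\fsu(3)$ of this line is $\theta$-invariant, so $\fs$ lies in $\fsu(3)\cap\fp$, which is $\CP^2$ or $\SU(3)/\SO(3)$.
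\end{proof}

\section{Summary}\label{S:sum}

The table collects the maximal totally geodesic submanifolds from Theorems~\ref{T:H}, \ref{T:A}, \ref{T:G} and \ref{T:GSO}. The shortest root of $M$ has length 1. So does the shortest root of each irreducible submanifold of rank 2, unless another length is shown in square brackets.
\begin{center}\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|}
\hline
$M$ & maximal totally geodesic submanifolds\\
\hline
$\EIII$ & $Q^8\,[\sqrt2]$, \ $\CP^5_1\times\CP^1_1$, \ $\Gr(\C^6)$, \ $\DIII$, \ $\Gr(\HH^4)/\Z_2$, \ $\OP^2_{1/2}$\\
$\DIII$ & $Q^6\,[\sqrt2]$, \ $\CP^3_1\times\CP^1_1$, \ $\Gr(\C^5)$, \ $\CP^4_1$, \ $\SO(5)$\\
\hline
$E_6/F_4$ & $(\Sph^9_1\times\Sph^1_{\sqrt3})/\Z_2$, \ $\OP^2_{1/4}$, \ $\SU(6)/\Sp(3)$, \ $\HP^3_{1/4}$\\
$\SU(6)/\Sp(3)$ & $(\Sph^5_1\times\Sph^1_{\sqrt3})/\Z_2$, \ $\HP^2_{1/4}$, \ $\SU(3)$, \ $\CP^3_{1/4}$\\
$\SU(3)$ & $(\Sph^3_1\times\Sph^1_{\sqrt3})/\Z_2$, \ $\CP^2_{1/4}$, \ $\SU(3)/\SO(3)$, \ $\RP^3_{1/4}$\\
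$\SU(3)/\SO(3)$ & $(\Sph^2_1\times\Sph^1_{\sqrt3})/\Z_2$, \ $\RP^2_{1/4}$\\
\hline
$\Sp(2)$ & $\Sph^3_{1/\sqrt2}\times\Sph^3_{1/\sqrt2}$, \ $(\Sph^3_1\times\Sph^1_1)/\Z_2$, \ $\Sph^3_{\sqrt5}$, \ $\Sph^4_1$, \ $Q^3$\\
$G_2$ & $(\Sph^3_1\times\Sph^3_{1/\sqrt3})/\Z_2$, \ $\SU(3)\,[\sqrt3]$, \ $\RP^3_{3/28}$, \ $G_2/\SO(4)$\\
$G_2/\SO(4)$ & $(\Sph^2_1\times\Sph^2_{1/\sqrt3})/\Z_2$, \ $\SU(3)/\SO(3)\,[\sqrt3]$, \ $\RP^2_{3/28}$, \ $\CP^2_{3/4}$\\
\hline
\end{tabular}
\end{center}

\end{document}
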